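# A short proof for node-disjoint paths in grids with sources on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy, Kim and Nimavat gave a randomized $2^{O(\sqrt{\log n}\,\log\log n)}$-approximation algorithm for Node-Disjoint Paths in an $n$-vertex square grid with all sources on the boundary. We give a short, self-contained proof of a stronger statement: there is a deterministic $2^{O(\sqrt{\log n})}$-approximation. The demand pairs are selected by a greedy recursion and a longest-path computation. The disjoint paths are then found inside the level sets of one explicit function.

## 1. Introduction

In the Node-Disjoint Paths problem (NDP) we are given an $n$-vertex graph $G$ and a set $M$ of pairs $(s,t)$ of vertices. We call $s$ the *source*, $t$ the *destination*, and both of them *terminals*. A set of pairs is *routable* if its pairs can be joined by vertex-disjoint paths. The goal is to route as many pairs as possible. We write $\mathrm{OPT}(M)$ for the maximum.

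**Previous results.** In general graphs, a greedy algorithm gives an $O(\sqrt n)$-approximation [8]. For square grids, Chuzhoy and Kim [3] obtained $\tilde O(n^{1/4})$. Under standard complexity assumptions, NDP in grids is $2^{\Omega(\log^{1-\varepsilon}n)}$-hard to approximate for every $\varepsilon>0$ [5]. In *subgraphs* of grids it is $2^{\Omega(\sqrt{\log n})}$-hard even when all sources lie on the boundary [4].

For full grids with sources on the boundary and arbitrary destinations, Chuzhoy, Kim and Nimavat [6, Theorem 1.1] gave a randomized $2^{O(\sqrt{\log n}\,\log\log n)}$-approximation. We know of no later improvement or simpler proof. We prove the following.

**Theorem.** *There is a deterministic polynomial-time $2^{O(\sqrt{\log n})}$-approximation algorithm for NDP in square grids with all sources on the boundary. The destinations may lie anywhere.*

**What is new.** The theorem removes the randomness and the $\log\log n$ in the exponent. The main contribution is the proof, which replaces each of the four long parts of [6] by a short argument.

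| Task | In the full version of [6] | Here |
|---|---|---|
| Build the paths | Recursively nested snakes of corridors (§7) | Level sets of one function, and two staircases per destination (Lemmas 1, 8) |
| Find structure in an optimal solution | Nested discs, a charging scheme and a forest decomposition (§§4–6) | Counting disjoint tripods (Lemmas 2–4) |
| Select the pairs | A linear program with three-stage randomized rounding (§8) | A greedy recursion (Lemma 5) |
| Handle destinations near the boundary | Modified instances, rerouting and a case analysis over sides (§9) | One change of coordinates and a longest path (Section 3, Lemma 7) |

We do not treat the extensions in [6] to walls or to sources near the boundary.

**Credit.** We keep several ideas of [6]: using about $\sqrt{\log n}$ scales, assigning capacitated source intervals to squares, discarding paths that interfere with many others, and dynamic programming over pairs of intervals. We use none of its lemmas.

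Lemma 1 combines McShane's Lipschitz extension formula [9] with the classical mod 2 argument behind Alexander's lemma, in the form used by Timár [11]. Potentials also underlie Schrijver's algorithm for planar disjoint paths [10]. Lemma 5 follows the greedy analyses of Fisher, Nemhauser and Wolsey [7] and of Chekuri and Pál [2]. Shifted dissections are standard [1].

**Conventions.** The grid $G$ has vertex set $\{0,\dots,\ell\}^2$ and is drawn in the square $S=[0,\ell]^2$. All distances and diameters use the $\ell_\infty$ norm, and all curves are polygonal. We use two textbook facts about the plane.

* **(T1)** An edge set of $G$ in which all degrees are even is a sum, mod 2, of boundaries of unit squares.
* **(T2)** Let $a<b<c<d$ be points of the $x$-axis. In the closed upper half-plane, every curve from $a$ to $c$ meets every curve from $b$ to $d$.

Section 2 gives a sufficient condition for routability. Section 3 normalizes the instance, Sections 4 and 5 select the pairs, and Section 6 verifies the condition for them.

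## 2. Disjoint paths from level sets

Instead of constructing disjoint paths directly, we will construct two curves $A_i,B_i$ for each pair. The curves $A_i$ may overlap and cross one another freely, and so may the curves $B_i$.

**Lemma 1.** *Let $(s_1,t_1),\dots,(s_k,t_k)$ be pairs of vertices of $G$. Suppose we are given, for each $i$, two curves $A_i,B_i\subseteq S$ joining $s_i$ to $t_i$, such that*
$$\operatorname{dist}(A_i,B_j)\ge 3(j-i)\qquad\text{for all } i<j .$$
*Then all $k$ pairs can be routed in polynomial time.*

*Proof.* Replace each curve by a path of $G$ with the same ends that uses only sides of unit squares met by the curve. The path stays within distance 1 of the curve. So now $\operatorname{dist}(A_i,B_j)\ge 3(j-i)-2\ge j-i$ for $i<j$. For each vertex $v$, define
$$f(v)=\min_{1\le i\le k}\bigl(i+\operatorname{dist}(v,V(A_i))\bigr).$$
Then $f\le i$ on $A_i$, and the distance bound gives $f\ge i$ on $B_i$. In particular $f(s_i)=f(t_i)=i$. Also, $f$ is integer-valued, and its values at any two corners of a unit square differ by at most 1.

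Fix $i$. We show that $s_i$ and $t_i$ are connected inside $f^{-1}(i)$, and we may assume $s_i\ne t_i$. Call a unit square *low* if $f\le i$ at all its corners, and *high* otherwise. A high square has $f\ge i$ at all its corners.

View the paths as edge sets mod 2. By (T1), $A_i+B_i=\sum_{F\in\mathcal F}\partial F$ for some set $\mathcal F$ of unit squares. Hence
$$E:=A_i+\sum_{F\in\mathcal F\text{ low}}\partial F\;=\;B_i+\sum_{F\in\mathcal F\text{ high}}\partial F .$$
By the first expression, $f\le i$ at both ends of every edge of $E$. By the second, $f\ge i$ there. The only vertices of odd degree in $E$ are $s_i$ and $t_i$. So $E$ contains an $s_i$–$t_i$ path, and this path lies in $f^{-1}(i)$.

The sets $f^{-1}(i)$ are disjoint, so a breadth-first search in each of them yields the routing. ∎

## 3. Normalizing the instance

Each step below makes one of polynomially many choices and discards some pairs. The algorithm tries all choices and returns the best routing found.

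**Step 1: straighten the boundary.** The diagonals cut $S$ into four closed triangles. Choose three of them, and keep the pairs with both terminals in their union. The best choice loses a factor of at most 4 in the optimum.

Let $\Omega=[0,4N]\times[0,2N]$, with $N$ fixed below. Define a homeomorphism $\psi:\partial S\to\partial\Omega$ by mapping the three chosen sides at constant speed onto $[N,3N]\times\{0\}$, and the fourth side at constant speed onto the rest of $\partial\Omega$. Extend it radially from the centres $o$ of $S$ and $o'$ of $\Omega$:
$$\Phi\bigl(o+r(z-o)\bigr)=o'+r\bigl(\psi(z)-o'\bigr)\qquad(z\in\partial S,\ 0\le r\le 1).$$
Up to scaling, $\Phi$ is one fixed piecewise affine homeomorphism between convex polygons, with rational coefficients. Both it and its inverse are therefore Lipschitz. So there are absolute integer constants $c,C\ge1$ such that, with $N=c\ell$,
$$\|u-v\|\le\|\Phi(u)-\Phi(v)\|\le C\|u-v\|\qquad(u,v\in S).\tag{1}$$

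From now on we draw $G$ in $\Omega$ using $\Phi$. Distinct vertices are still at distance at least 1. A pair $e$ has a source $(s_e,0)$, which we identify with the number $s_e$, and a destination $t_e=(x_e,y_e)$, where
$$s_e,\,x_e\in[N,3N],\qquad y_e\in[0,N].$$

**Step 2: fix a direction and two lengths.** Losing a factor 2, and reflecting $\Omega$ if necessary, assume that $s_e\le x_e$ for all pairs. Losing a further factor $O(\log^2 n)$, assume that there are powers of two $\delta,L\ge1$ such that all pairs satisfy
$$\delta\le\max(1,y_e)<2\delta,\qquad L\le x_e+\delta-s_e<2L,\tag{2}$$
and that all the integers $\lfloor s_e/L\rfloor$ are congruent mod 4. Note that $\delta\le N$.

A *window* is the set of pairs with a given value of $\lfloor s_e/L\rfloor$. Sources in the same window are less than $L$ apart. Sources in different windows are more than $3L$ apart.

**Step 3: shift a hierarchy of cells.** Let $\rho\ge 9$ be the least integer with $2^{\rho(\rho-1)}\ge4N$, and put $\eta=2^\rho$. Then
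$$512\le\eta=2^{O(\sqrt{\log n})},\qquad \eta^{\rho-1}\ge 4N,\qquad \eta^\rho=n^{O(1)}.$$
Choose a shift $\xi\in\{0,\dots,\eta^\rho-1\}$. For $0\le h\le\rho$, an *$h$-interval* is an interval $[\xi+m\eta^h,\ \xi+(m+1)\eta^h)$ with $m\in\mathbb Z$. An *$h$-cell* is a product of two $h$-intervals.

A number is *padded* if, for every $1\le h\le\rho$, it is at distance at least $2\eta^{h-1}$ from both ends of its $h$-interval. Keep the pairs for which $x_e$ and $y_e$ are both padded. For uniformly random $\xi$, a given number fails at a given level with probability at most $4/\eta$. So a given pair is discarded with probability at most $8\rho/\eta\le 1/2$, and some shift loses a factor of at most 2.

We may assume that some pair remains. Its padding forces $\Omega$ to lie in a single $\rho$-cell. At the other extreme, a $0$-cell contains at most one vertex, and a $0$-interval contains at most one source.

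From now on, $M$ denotes the remaining pairs. For the best choices, $\mathrm{OPT}(M)$ is within a factor $O(\log^2n)$ of the original optimum.

## 4. Selecting a clustered set

Call $X\subseteq M$ *clustered* if its sources are distinct and the following holds when its pairs are numbered in the order of their sources. For every $1\le h\le\rho$,
$$t_i,t_j\text{ lie in the same $h$-cell}\quad\Longrightarrow\quad |i-j|<\eta^{h+7}.$$
This section shows how to find a large clustered set.

### 4.1 Two facts about routable sets

**Lemma 2.** *Let $Y\subseteq M$ be routed by disjoint paths $P_e$, and let $d\ge1$ be an integer. For each $e\in Y$, let $R_e$ be a set of diameter at most $d$ containing $t_e$. Say that $e$ and $e'$ **conflict** if $P_e$ meets $R_{e'}$ or $P_{e'}$ meets $R_e$. Then at least half of the pairs of $Y$ conflict with at most $32d$ pairs each, themselves included.*

*Proof.* By (1), $\Phi^{-1}(R_e\cap\Omega)$ lies in a subgrid with sides of length at most $d+1$. Every path starts on $\partial S$. So a path that meets this subgrid contains one of the subgrid's at most $4(d+1)\le 8d$ boundary vertices. Thus each $R_e$ meets at most $8d$ paths, and a pair has at most $16d$ conflicts on average. Apply Markov's inequality. ∎

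**Lemma 3.** *Let $Y\subseteq M$ be routable, with its sources covered by $m$ disjoint intervals, called blocks. Suppose $|Y|\ge384\,m\,\eta^h$. Then $Y$ has a subset of size at least $|Y|/8$ in which pairs with destinations in the same $h$-cell have sources in the same block.*

*Proof.* Apply Lemma 2 with $R_e$ the $h$-cell of $t_e$ and $d=\eta^h$. Keep the at least $|Y|/2$ pairs it provides.

Repeat the following while some cell $Q$ contains the destinations of three remaining pairs from three different blocks. Form a *tripod*, the union of $Q\cap\Omega$ and the paths of these three pairs. Then delete every pair that conflicts with one of the three. This deletes at most $96d$ pairs, including all remaining pairs with destination in $Q$.

Each tripod is connected. Different tripods are disjoint, since they use different cells and their pairs do not conflict.

Suppose two tripods have sources $a<b<c$ and $a'<b'<c'$, where the middle sources $b<b'$ lie in the same block. Then $a'$ lies in an earlier block and $c$ in a later one. So $a'<b<b'<c$, which contradicts (T2).

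Hence there are at most $m$ tripods, and at least $|Y|/2-96dm\ge|Y|/4$ pairs remain. Each cell now has pairs from at most two blocks. In each cell, keep the pairs of its most frequent block. ∎

### 4.2 All scales together

A *profile* is a sequence of integers $0=a_0\le a_1\le\dots\le a_\rho=\rho$. There are at most $\binom{2\rho}{\rho}\le\eta^2$ profiles. Given a profile, an *$h$-block* means an $a_h$-interval. A set of pairs is

* *light* if each $0$-block contains the source of at most one of its pairs, and for $h\ge1$ each $h$-block contains the sources of at most $\eta^{h+7}$ of its pairs;
* *coherent* if, for every $0\le h\le\rho$, pairs with destinations in the same $h$-cell have sources in the same $h$-block.

Both properties pass to subsets. A light coherent set is clustered, because a block containing two sources also contains every source between them.

**Lemma 4.** *Every routable set $Y_0\subseteq M$ has, for some profile, a light coherent subset of size at least $|Y_0|/\eta^5$.*

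*Proof.* For $e\in Y_0$ and $1\le h\le\rho$, let $a_h(e)$ be the least $a$ such that the $a$-interval of $s_e$ contains more than $\eta^{h+6}$ sources of $Y_0$. If there is no such $a$, let $a_h(e)=\rho$. This sequence is nondecreasing in $h$. An $a$-interval contains at most $\eta^a$ sources, so $a_h(e)\ge1$ and $a_\rho(e)=\rho$. With $a_0(e)=0$, it is therefore a profile.

Fix the most frequent profile, and let $Y$ be the set of pairs that have it. Then $|Y|\ge|Y_0|/\eta^2$.

The set $Y$ is light. Indeed, its sources are distinct. For $h\ge1$, an $h$-block splits into $\eta$ intervals of level $a_h-1$. By the definition of $a_h$, any of these that contains a source of $Y$ contains at most $\eta^{h+6}$ of them.

The set $Y$ is coherent at level 0, since its destinations are distinct. We make it coherent at levels $h=1,\dots,\rho$ in turn, losing a factor of at most 8 each time. Its size thus stays at least $|Y_0|/(\eta^2 8^\rho)=|Y_0|/\eta^5$.

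If $a_h=\rho$, all sources lie in one $h$-block and there is nothing to do. Otherwise, each $h$-block containing a source of $Y$ contains more than $\eta^{h+6}$ sources of $Y_0$. So the number of such blocks is $m\le|Y_0|/\eta^{h+6}$. The current set has size at least $|Y_0|/\eta^5\ge m\eta^{h+1}\ge384\,m\,\eta^h$, and Lemma 3 applies. ∎

### 4.3 The greedy recursion

**Lemma 5.** *Given $M'\subseteq M$ and a profile, we can find in polynomial time a light coherent subset of $M'$ whose size is at least $1/(\rho+1)$ times the maximum.*

*Proof.* Light sets have the matroid exchange property: if $U,V$ are light and $|U|<|V|$, then some pair of $V\setminus U$ can be added to $U$ keeping it light. To see this, note that any two blocks are nested or disjoint. So the maximal blocks that $U$ fills to capacity are disjoint, and in each of them $V$ has no more pairs than $U$. Outside them, $V$ must have a pair that is not in $U$, and this pair can be added.

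For an $h$-cell $Q$ and an $h$-block $I$, let $M'(Q,I)$ be the set of pairs of $M'$ with destination in $Q$ and source in $I$. The procedure below also receives a light set $Z$ of pairs chosen earlier, none with destination in $Q$.

> **Greedy**$(h,Q,I,Z)$
>
> If $h=0$, the set $M'(Q,I)$ has at most one pair. Return this set if its union with $Z$ is light, and return $\emptyset$ otherwise.
>
> If $h\ge1$, start with $X=\emptyset$ and process the $(h-1)$-cells $Q'\subseteq Q$ one at a time. To process $Q'$, call Greedy$(h-1,Q',I',Z\cup X)$ for every $(h-1)$-block $I'\subseteq I$, and add a largest returned set, $X_{Q'}$, to $X$. At the end, return $X$.

By induction, the output $X$ is a coherent subset of $M'(Q,I)$, and $Z\cup X$ is light. We claim that
$$|Y|\le(h+1)|X|\quad\text{for every coherent }Y\subseteq M'(Q,I)\text{ such that }Z\cup Y\text{ is light.}$$

This is clear for $h=0$. For $h\ge1$, repeated exchange between $Z\cup X$ and $Z\cup Y$ gives a set $Y'\subseteq Y\setminus X$ such that $|Y'|\ge|Y|-|X|$ and $Z\cup X\cup Y'$ is light. Let $Y'_{Q'}$ consist of its pairs with destination in $Q'$. By coherence, their sources lie in one $(h-1)$-block $I'\subseteq I$.

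The set passed to the call for $(Q',I')$ was a subset of $Z\cup X$, so its union with $Y'_{Q'}$ is light. By induction, $|Y'_{Q'}|\le h|X_{Q'}|$. Summing over $Q'$ gives $|Y|-|X|\le h|X|$, which proves the claim.

Run Greedy with $h=\rho$, $Z=\emptyset$, the $\rho$-cell containing $\Omega$, and the $\rho$-block containing all sources. A triple $(h,Q,I)$ determines the triple that calls it, so each triple is visited at most once. There are therefore at most $(\rho+1)\eta^{3\rho}=n^{O(1)}$ calls. ∎

Try all profiles and combine Lemmas 4 and 5. Since $\rho+1\le\eta$, we obtain the following.

**Corollary 6.** *Given $M'\subseteq M$, we can find in polynomial time a clustered subset of $M'$ of size at least $\mathrm{OPT}(M')/\eta^6$.*

## 5. Selecting a chain in each window

Only $O(\delta)$ paths can pass between a destination and the $x$-axis. We therefore select the pairs in ordered groups of size at most $\delta$.

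A *chain* is a sequence $X_1,\dots,X_q$ of nonempty clustered sets, called *groups*, each of size at most $\delta$, such that
$$e\in X_g,\ e'\in X_{g+1}\quad\Longrightarrow\quad s_{e'}<s_e\ \text{ and }\ x_{e'}\ge x_e+4\delta.\tag{3}$$

**Lemma 7.** *In each window $W$ we can find in polynomial time a chain with $\Omega(\mathrm{OPT}(W)/\eta^6)$ pairs in total.*

*Proof.* Consider all pairs $(I,J)$ of closed intervals whose endpoints are among the numbers $s_e$ and $x_e$, respectively, for $e\in W$. Apply Corollary 6 to $\{e\in W: s_e\in I,\ x_e\in J\}$. If the result has more than $\delta$ pairs, keep only $\delta$ of them. The resulting set $X(I,J)$ is still clustered.

Form an acyclic digraph with a node $(I,J)$ of weight $|X(I,J)|$ for each such pair. Put an arc from $(I,J)$ to $(I',J')$ whenever
$$\max I'<\min I\qquad\text{and}\qquad\min J'\ge\max J+4\delta .$$
The nonempty sets along any directed path form a chain. We output the chain given by a path of maximum weight.

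To bound this weight, take an optimal routing of $W$. Apply Lemma 2 with
$$R_e=[x_e-4\delta,\ x_e+4\delta]\times[0,2\delta],\qquad d=8\delta .$$
We get at least $\mathrm{OPT}(W)/2$ pairs with at most $256\delta$ conflicts each. Number them so that $s_1>s_2>\cdots$.

We claim that if $i<j$ do not conflict, then $x_j>x_i+4\delta$. Since $t_j\notin R_i$, we have $|x_i-x_j|>4\delta$. For $e\in\{i,j\}$, extend $P_e$ by the straight segment from $t_e$ to $(x_e+\delta,0)$. This segment lies in $R_e$, and the two segments have disjoint $x$-ranges. So the two extended curves are disjoint. If $x_j<x_i$, then (2) gives
$$s_j<s_i<s_j+L\le x_j+\delta<x_i+\delta ,$$
which contradicts (T2). This proves the claim.

The same conclusion holds whenever at least $512\delta$ indices lie strictly between $i$ and $j$. One of those indices conflicts with neither $i$ nor $j$, and we apply the claim twice.

Cut the numbered pairs into consecutive runs of $\delta$ pairs, the last possibly shorter. Keep every 513th run, starting with the first. The kept runs contain at least $\mathrm{OPT}(W)/1026$ pairs, and they satisfy (3). For each kept run $Y$, let $I$ and $J$ be the smallest intervals containing its numbers $s_e$ and $x_e$. These nodes $(I,J)$ form a directed path. Since $Y$ is routable and $|Y|\le\delta$, its node has weight at least $|Y|/\eta^6$. ∎

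## 6. Routing the selected pairs

### 6.1 Two staircases per destination

Let $H$ be the largest integer with $\eta^H\le\delta$, so $0\le H<\rho$. For a padded number $z$ and $1\le h\le H$, the *$h$-core* of $z$ is the closed interval obtained from its $h$-interval by trimming length $\eta^{h-1}$ from each end. Cores have two properties.

* **(a)** The number $z$ lies in its $h$-core, at distance at least $\eta^{h-1}$ from both ends. In particular, the cores of $z$ are nested.
* **(b)** Distinct $h$-cores are at distance at least $2\eta^{h-1}$.

For a destination $t=(x,y)$, the staircase $\alpha(t)$ starts at $t$ and makes $2H+1$ moves. For $h=1,\dots,H$, it moves **down** to the lower end of the $h$-core of $y$, and then **right** to the right end of the $h$-core of $x$. Its last move goes down forever.

The staircase $\beta(t)$ is defined in the same way, but moves **up** and **left** to the opposite ends of the cores. Its last move goes up forever. Each staircase travels a horizontal distance of at most $\eta^H\le\delta$.

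**Lemma 8.** *If destinations $t,t'$ lie in different $h$-cells, where $1\le h\le H$, then $\operatorname{dist}(\alpha(t),\beta(t'))\ge\eta^{h-1}$.*

*Proof.* Each of the first $2H$ moves uses one core of one coordinate. Let move $m$ be the last one for which $t$ and $t'$ use different cores. Such a move exists, and its level is at least $h$. Call the first $m+1$ moves of a staircase its *head*, and the rest its *tail*.

Consider the coordinate changed by move $m$. Move $m+1$ does not change it, so along each head it stays in the core that this staircase uses in move $m$. By (b), the two heads are at distance at least $\eta^{h-1}$.

If $m=2H$, there are no tails. Otherwise, both staircases use the same core in move $m+1$, and its level is at least $h$. In the coordinate of that move, the tail of $\alpha(t)$ lies at or beyond one end of this core. By (a), $\beta(t')$ starts inside the core at distance at least $\eta^{h-1}$ from that end, and it only moves away from that end. So the tail of $\alpha(t)$ is at distance at least $\eta^{h-1}$ from all of $\beta(t')$. Symmetrically, the tail of $\beta(t')$ is that far from all of $\alpha(t)$. ∎

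### 6.2 Proof of the theorem

Apply Lemma 7 to every window, and take all pairs of all the resulting chains. The windows partition $M$, so the number of these pairs is
$$k=\Omega(\mathrm{OPT}(M)/\eta^6).$$
Their sources are distinct. Number the pairs so that $s_1>s_2>\dots>s_k$. Each group occupies consecutive indices, and
$$s_i-s_j\ge j-i\qquad\text{for } i<j.\tag{4}$$

Define two curves from $t_i$ to its source.

* $A_i$ follows $\alpha(t_i)$ until it reaches the $x$-axis, and then goes left along the axis to $(s_i,0)$.
* $B_i$ follows $\beta(t_i)$ until it reaches the top side of $\Omega$, goes along that side to $(s_i,2N)$, and then goes straight down to $(s_i,0)$.

Since $N\le s_i\le x_i\le 3N$ and $\delta\le N$, both curves lie in $\Omega$. Moreover,
$$A_i\subseteq[s_i,\ x_i+\delta]\times[0,N],\qquad \beta(t_j)\subseteq[x_j-\delta,\ x_j]\times[y_j,\infty).\tag{5}$$

**Claim.** *If $j-i\ge\eta^9$, then $\operatorname{dist}(A_i,B_j)\ge(j-i)/\eta^9$.*

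*Proof.* By (5), the last segment of $B_j$ is at distance at least $s_i-s_j$ from $A_i$. The top segment of $B_j$ is at distance at least $N\ge(s_i-s_j)/2$ from $A_i$. By (4), both bounds suffice. It remains to bound $D=\operatorname{dist}(A_i,\beta(t_j))$.

*The pairs lie in different windows.* Then $s_i-s_j>3L$, and $x_j<s_j+2L$ by (2). Hence
$$D\ge s_i-x_j\ge(s_i-s_j)/3\ge(j-i)/3 .$$

*The pairs lie in groups $X_g$ and $X_{g+r}$ of one chain, with $r\ge1$.* Then $j-i\le(r+1)\delta\le 2r\delta$, and $x_j-x_i\ge4r\delta$ by (3). Hence
$$D\ge x_j-x_i-2\delta\ge2r\delta\ge j-i .$$

*The pairs lie in the same group.* Then $1\le j-i<\delta$, so $y_j\ge\delta$ by (2). Thus the part of $A_i$ on the axis is at distance more than $j-i$ from $\beta(t_j)$. The rest of $A_i$ lies in $\alpha(t_i)$. Choose $h$ with $\eta^{h+7}\le j-i<\eta^{h+8}$, and note that $2\le h\le H$. The group is clustered, so $t_i$ and $t_j$ lie in different $h$-cells. Lemma 8 gives
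$$\operatorname{dist}(\alpha(t_i),\beta(t_j))\ge\eta^{h-1}>(j-i)/\eta^9 .$$
This proves the claim. ∎

Let $K=3C\eta^9$. Keep the pairs numbered $1,\,1+K,\,1+2K,\dots$, and renumber them consecutively. By the claim, their curves satisfy $\operatorname{dist}(A_i,B_j)\ge3C(j-i)$ for all $i<j$. By (1), the preimages of these curves in $S$ satisfy the hypothesis of Lemma 1. So we can route all the kept pairs, and there are at least
$$k/K=\Omega(\mathrm{OPT}(M)/\eta^{15})$$
of them.

Every step is deterministic and takes polynomial time. Including the loss in Section 3, the approximation ratio is $O(\eta^{15}\log^2n)=2^{O(\sqrt{\log n})}$. ∎
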